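\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\def\FF{{\bf F}}
\def\VV{{\mathcal V}}
\def\PP{{\mathcal P}}
\def\val{\operatorname{val}}
\def\est{\operatorname{est}}
\def\IP{\operatorname{IP}}

\begin{document}
\title{Verifying the Number of Distinct Elements\\ with Nearly Logarithmic Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study streaming interactive proofs for the exact number $F_0$ of distinct elements in a stream of length $n$ over a universe of size $m$. Klauck and Prakash gave a protocol with $\log m$ rounds, space $O(\log m\log n+\log^2m\log\log m)$ and communication $O(\log m\log n+\log^4m(\log\log m)^2)$.

For every fixed $\epsilon>0$ we give a protocol with $O(\log m/\log\log m)$ rounds, space $O(\log m+\log n)$ and communication $O(\log^{1+\epsilon}m+\log n)$. With $\log m$ rounds the communication can be lowered to $\log^{1+o(1)}m+O(\log n)$, and with $O(\log m\log\log m)$ rounds to $O(\log m(\log\log m)^2+\log n)$. For streams of polynomial length the protocols can be made perfectly complete.

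For $m\le n\le m^{O(1)}$ we also show that the first protocol is essentially optimal. Its space is optimal. By a recent theorem on the Walsh--Hadamard matrix, no protocol of polylogarithmic complexity has asymptotically fewer rounds, and no perfectly complete protocol with $O(\log m/\log\log m)$ rounds has complexity $\log^{1+o(1)}m$.
\end{abstract}

\section{Introduction}

Alon, Matias and Szegedy \cite{AMS} showed that the number $F_0$ of distinct symbols in a data stream can be approximated in logarithmic space, while its exact value requires space linear in the universe size. A client with little memory who needs the exact value must therefore leave the computation to a server, and will want a proof that the answer is right.

Streaming interactive proofs \cite{CTY} model this situation. A verifier with small memory and an untrusted prover both see the stream, and afterwards they hold a short conversation. The resources are the verifier's space, the number of bits exchanged, and the number of rounds. Since $F_0$ can be as large as the universe size $m$, the natural goal for both space and communication is $O(\log m)$ bits. We come within a factor $\log^{o(1)}m$ of this goal, and we determine the number of rounds needed for polylogarithmic complexity.

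\subsection{Previous Work}

In this subsection the stream length is $n=\Theta(m)$. With a single message from the prover, $F_0$ can be verified with space and communication $\widetilde O(m^{2/3})$ \cite{CCMT,Ghosh}. Gur and Raz \cite{GR} achieved $\widetilde O(\sqrt m)$ by letting the verifier first send random bits. They introduced the use of probabilistic polynomials for OR, modulo small primes, for this problem.

Cormode, Thaler and Yi \cite{CTY} gave a protocol with about $\log m$ rounds and communication $\widetilde O(\sqrt m)$. The circuit-checking protocol of Goldwasser, Kalai and Rothblum \cite{GKR} and its refinements \cite{CMT,Thaler} have polylogarithmic complexity, but take order $\log^2m$ rounds for $F_0$. Klauck and Prakash \cite{KP} obtained polylogarithmic complexity and $\log m$ rounds together. We know of no later improvement of their theorem. For comparison, even the two-party inner product problem, a special case of $F_0$, has to our knowledge no interactive proof shorter than the $O(\log m\log\log m)$ bits of Aaronson and Wigderson \cite{AW}.

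Chakrabarti et al.\ \cite{CCMTV} showed that constant-round streaming proofs yield Arthur--Merlin communication protocols. Lower bounds for the latter were out of reach until 2026, when Kominers and Thaler proved one for inner product (see \cite[Section~1.1]{Wun} for this and related work). We use a theorem of Wunderlich \cite{Wun} from this line of work, stated below as Fact~\ref{fact:wun}.

\subsection{Previous Results and Our Techniques}

The protocol of \cite{KP} computes $F_0$ modulo each of $\log m$ primes. For each prime it runs $\log m$ rounds of the sum-check protocol on a polynomial of degree about $\log^2m$. This accounts for the four logarithmic factors in its communication. We remove three of them almost entirely.

First, the prover announces $F_0$ before learning the modulus, so a single secret random prime $q$ of polylogarithmic size suffices. Second, we write the test for absence of an item as a product of polylogarithmically many affine functions of the stream. We check this product by a tree of multiplications, in the manner of \cite{GKR,Thaler}. With fan-in $\log^{\Omega(1)}m$ the tree has constant depth, and a sum-check in a large base, as in \cite{CTY}, handles each level in $O(\log m/\log\log m)$ rounds. Third, we take the affine functions from a shift-register sequence \cite{AGHP,Rabin}. Its seed has $O(\log m+\log n)$ bits, and the verifier needs only one field element about the leaves of the tree. Finally, to regain the perfect completeness that was lost in \cite{KP}, we let the prover choose the seed after the stream and prove that it is a good one.

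The outcome is a tradeoff with one parameter (Theorem~\ref{thm:upper}). Table~\ref{tab} shows three of its points. The first improves the space, the communication and the rounds of \cite{KP} simultaneously. Section~\ref{sec:lower} proves the corresponding lower bounds (Theorem~\ref{thm:lower}).

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\hline\hline
Paper & Space & Total Communication & Rounds\\
\hline
\cite{CCMT,Ghosh} & $\widetilde O(m^{2/3})$ & $\widetilde O(m^{2/3})$ & one message\\
\cite{GR} & $\widetilde O(\sqrt m)$ & $\widetilde O(\sqrt m)$ & $1$\\
\cite{CMT} & $\log^2m$ & $\log^3m$ & $\log^2m$\\
\cite{CTY} & $\log^2m$ & $\sqrt m\log^2m$ & $\log m$\\
\cite{KP} & $\log^2m\log\log m$ & $\log^4m(\log\log m)^2$ & $\log m$\\
\hline
This work & $\log m$ & $\log^{1+\epsilon}m$ & $\log m/\log\log m$\\
This work & $\log m\sqrt{\log\log m}$ & $2^{O(\sqrt{\log\log m})}\log m$ & $\log m$\\
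This work & $\log m\log\log m$ & $\log m(\log\log m)^2$ & $\log m\log\log m$\\
\hline
\end{tabular}
\caption{Protocols for exact $F_0$ when $n=\Theta(m)$, up to constant factors. Space and communication are in bits.}
\label{tab}
\end{table}

\section{Preliminaries}

Logarithms are to base $2$, and $m$ is larger than a suitable constant.

\subsection{Data Streaming Model}

The input is a stream $\langle a_0,\dots,a_{n-1}\rangle$ of symbols from $[m]$, where $m$ and $n$ are known in advance. The verifier $\VV$ reads it once and may toss private coins. The conversation with the prover $\PP$ takes place after the stream has ended. A round consists of a message from $\VV$ followed by a message from $\PP$. Messages may be empty, and their lengths are fixed in advance. The verifier may process a message as a stream. At the end of the conversation it outputs a number or $\bot$.

\begin{definition}
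Such a protocol is a \emph{streaming interactive protocol (SIP)} for $F_0$ with completeness error $\epsilon_c$ and soundness error $\epsilon_s$ if, on every stream,
\begin{enumerate}
\item the honest prover makes $\VV$ output $F_0$ with probability at least $1-\epsilon_c$, and
\item no prover makes $\VV$ output a wrong number with probability more than $\epsilon_s$.
\end{enumerate}
We require $\epsilon_c,\epsilon_s\le1/3$, and call the SIP \emph{perfectly complete} if $\epsilon_c=0$. We write $r$ for the number of rounds, $h$ for the total length of all messages, and $v$ for the number of bits in the verifier's state, including stored coins. The \emph{complexity} is $h+v$.
\end{definition}

\subsection{Polynomials and Fingerprints}

Let $q$ be a prime and $H=\{0,\dots,K-1\}\subseteq\FF_q$. For $u\in H$ let $\delta_u$ be the polynomial of degree less than $K$ that is $1$ at $u$ and $0$ on the rest of $H$. For $x\in H^s$ and $z\in\FF_q^s$ put $\delta_x(z)=\prod_j\delta_{x_j}(z_j)$. The \emph{extension} of a table $A:H^s\to\FF_q$ is
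\[
\widetilde A(z)=\sum_{x\in H^s}A(x)\,\delta_x(z).
\]
It is the unique polynomial of individual degree less than $K$ that agrees with $A$ on $H^s$. In particular $\sum_x\delta_x(z)=1$.

\begin{fact}[Sum-check \cite{LFKN}]\label{fact:sc}
Let $G$ be an $s$-variate polynomial over $\FF_q$ of individual degree less than $D$, where $K\le D\le q$. A claim $\sum_{x\in H^s}G(x)=c$ can be reduced to a claim $G(z)=c'$ by $s$ exchanges. In the $j$-th, $\PP$ sends $D$ field elements and $\VV$ answers with a uniformly random challenge $z_j\in\FF_q$. With the honest prover, a true claim passes all checks and yields a true claim. With any prover, a false claim passes all checks and yields a true claim with probability at most $sD/q$.
\end{fact}

Each prover message is a univariate polynomial, given by its values at $0,\dots,D-1$. If $\VV$ picks $z_j$ privately before reading it, then $\VV$ can sum it over $H$ and interpolate it at $z_j$ on the fly. Thus $\VV$ stores only $z$ and $O(1)$ further field elements. As observed in \cite{CTY}, the challenges may even be picked before the stream.

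A \emph{seed of degree $k$} is a pair $(\varphi,\beta)$, where $\varphi\in\FF_q[X]$ is monic of degree $k$ and $\beta$ is a linear form on the polynomials of degree less than $k$. We apply $\beta$ to an arbitrary polynomial by first reducing modulo $\varphi$. In a \emph{random seed}, $\varphi$ is uniform among the monic irreducible polynomials of degree $k$, and $\beta$ is uniform and independent of $\varphi$.

\begin{lemma}[cf.\ \cite{AGHP,Rabin}]\label{lem:seed}
Let $P\in\FF_q[X]$ be nonzero of degree less than $n$, let $L\le k$, and let $(\varphi,\beta)$ be a random seed of degree $k$. Except with probability $2n/q^k$ over $\varphi$, the vector $(\beta(X^iP))_{0\le i<L}$ is uniform in $\FF_q^L$.
\end{lemma}
\begin{proof}
There are at least $q^k/(2k)$ monic irreducible polynomials of degree $k$, and at most $n/k$ of them divide $P$. If $\varphi$ does not divide $P$, then $P,XP,\dots,X^{L-1}P$ are linearly independent in the field $\FF_q[X]/(\varphi)$.
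\end{proof}

\section{Our Result}

Fix an integer $b$ with $1\le b\le\log m$. It governs the tradeoff. Put
\[
d=\lceil\log m\rceil,\qquad K=2^b,\qquad \lambda=1+\frac{\log\log m}{b},\qquad Q=(Kd)^3,
\]
\[
s=\Big\lceil\frac db\Big\rceil,\qquad L=\Big\lceil\frac{2d}{\log Q}\Big\rceil+1,\qquad k=L+\Big\lceil\frac{\log 2n}{\log Q}\Big\rceil,\qquad e=\Big\lceil\frac{\log(2QL)}{b}\Big\rceil .
\]
We work modulo a prime $q\in[Q,2Q]$. These choices give
\begin{equation}\label{eq:par}
\log q=O(b\lambda),\qquad 4\le e=O(\lambda),\qquad \lambda=O(s),\qquad k\log q=O(\log m+\log n),
\end{equation}
as well as $q^L\ge Qm^2$, $q^k\ge2nQm^2$ and $K^e\ge L(q-1)$. We identify $[m]$ with a subset of $H^s$ by base-$K$ expansion.

We first express $F_0$ as a sum of products. For $x\in H^s$ let
\[
P_x=\sum_{t:\,a_t=x}X^t\in\FF_q[X].
\]
This polynomial is zero exactly when $x$ is absent from the stream. List the $L(q-1)$ monomials $cX^i$ with $c\in\FF_q\setminus\{0\}$ and $0\le i<L$ in lexicographic order, and pad the list with zeros to obtain $(M_w)_{w\in H^e}$. Given a seed $(\varphi,\beta)$ of degree $k$, define
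\[
A(x,w)=1-\beta(M_wP_x),\qquad Z(x)=\prod_{w\in H^e}A(x,w).
\]
Call the seed \emph{good} if $Z(a_t)=0$ for all $t$.

\begin{lemma}\label{lem:good}
For every good seed, $\sum_{x\in H^s}Z(x)=K^s-F_0$ in $\FF_q$. A random seed is good with probability at least $1-1/m$.
\end{lemma}
\begin{proof}
If $\beta(X^iP_x)=0$ for all $i<L$, then every factor of $Z(x)$ is $1$. This holds in particular for absent $x$, which proves the first statement. If some $\beta(X^iP_x)$ is nonzero and $c$ is its inverse, then the factor with $M_w=cX^i$ vanishes. By Lemma~\ref{lem:seed}, an $x$ that occurs in the stream therefore has $Z(x)\ne0$ with probability at most $2n/q^k+q^{-L}\le2/(Qm^2)$. A union bound over at most $m$ such $x$ finishes the proof.
\end{proof}

The extension of $A$ is easy to evaluate in one pass. For $(z,\rho)\in\FF_q^s\times\FF_q^e$ put $M=\sum_w\delta_w(\rho)M_w$, a polynomial of degree less than $L$ that does not depend on the stream. By linearity,
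\begin{equation}\label{eq:sketch}
\widetilde A(z,\rho)=1-\sum_{t<n}\delta_{a_t}(z)\,\beta(MX^t).
\end{equation}
The next lemma reduces a claim about $Z$ to one such evaluation. It is the product-tree protocol of \cite{GKR,Thaler} with fan-in $K$. The weights $W$ are needed only for perfect completeness.

\begin{lemma}\label{lem:tree}
Let $W:H^s\to\FF_q$. A claim $\sum_{x\in H^s}W(x)Z(x)=c$ can be reduced to a claim $\widetilde A(z,\rho)=c'$ in $O(\lambda s)$ rounds, each with $O(K^2)$ field elements. The verifier stores $O(s)$ field elements, and needs the value of $\widetilde W$ at one point $z^0$. The points $z^0$ and $(z,\rho)$ consist of uniformly random challenges of $\VV$. With the honest prover, a true claim passes all checks and yields a true claim. With any prover, a false claim does so with probability $O(1/d)$.
\end{lemma}
\begin{proof}
Put $A_e=A$, and for $0\le i<e$ and $x\in H^{s+i}$ put $A_i(x)=\prod_{u\in H}A_{i+1}(x,u)$. Then $A_0=Z$. The protocol has phases $i=0,\dots,e-1$. Phase $i$ starts from a claim
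\begin{equation}\label{eq:claim}
\sum_{x\in H^{s+i}}W_i(x)A_i(x)=c_i,
\end{equation}
where $W_0=W$ and $c_0=c$. The parties apply Fact~\ref{fact:sc} to
\[
G(x)=\widetilde W_i(x)\prod_{u\in H}\widetilde A_{i+1}(x,u).
\]
This polynomial agrees with $W_iA_i$ on $H^{s+i}$ and has individual degree at most $(K+1)(K-1)<K^2$. The result is a claim about $G(z^i)$ for a random $z^i\in\FF_q^{s+i}$.

Now $\PP$ sends the $K$ values $\widetilde A_{i+1}(z^i,u)$, $u\in H$. The verifier checks that their product times $\widetilde W_i(z^i)$ is the claimed value of $G(z^i)$. It interpolates them by a polynomial of degree less than $K$ and lets $c_{i+1}$ be its value at a random challenge $\xi\in\FF_q$. Both computations are done on the fly. With $y=(z^i,\xi)$, the new claim is $\widetilde A_{i+1}(y)=c_{i+1}$. This has the form (\ref{eq:claim}) with $W_{i+1}(x)=\delta_x(y)$, and $\VV$ can evaluate
\[
\widetilde W_{i+1}(y')=\prod_j\sum_{u\in H}\delta_u(y_j)\,\delta_u(y'_j)
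\]
by itself. After the last phase, $(z,\rho)=y$ and $c'=c_e$.

Completeness is clear. Suppose (\ref{eq:claim}) is false and all checks of phase $i$ pass. Except with probability $(s+i)K^2/q$, the claim about $G(z^i)$ is false. Then one of the $K$ values is wrong, so the interpolated polynomial differs from $\widetilde A_{i+1}(z^i,\cdot)$. The two agree at $\xi$ with probability less than $K/q$.

By (\ref{eq:par}) there are at most $e(s+e)=O(\lambda s)=O(d^2)$ exchanges. The total error is thus $O(d^2K^2/Q)=O(1/d)$. The verifier keeps only the points of the current and the previous phase.
\end{proof}

\noindent\textbf{Computing $F_0$ exactly.}
Before the stream, $\VV$ privately picks a uniformly random prime $q\in[Q,2Q]$, a random seed $(\varphi,\beta)$ of degree $k$, and a uniformly random point $(z,\rho)\in\FF_q^{s+e}$. It computes $M$. During the stream it maintains $MX^t\bmod\varphi$ and the partial sum in (\ref{eq:sketch}). The conversation is as follows.
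\begin{enumerate}
\item $\PP$ announces a number $F^*\in\{0,\dots,m\}$.
\item $\VV$ reveals $q$ and $(\varphi,\beta)$.
\item They apply Lemma~\ref{lem:tree} with $W=1$ and $c=K^s-F^*$. The challenges of the last phase are the coordinates of $(z,\rho)$.
\item $\VV$ outputs $F^*$ if all checks passed and $c'$ equals the value (\ref{eq:sketch}). Otherwise it outputs $\bot$.
\end{enumerate}
The honest prover announces $F_0$ and succeeds whenever the seed is good. Hence $\epsilon_c\le1/m$.

For soundness, suppose $F^*\ne F_0$. The difference is chosen without knowledge of $q$ and has absolute value at most $m$, so it has at most $d/\log Q$ prime divisors in $[Q,2Q]$. By Chebyshev's bound this interval contains $\Omega(Q/\log Q)$ primes. Thus $q$ divides the difference with probability $O(d/Q)$. If it does not and the seed is good, the claim in Step~3 is false by Lemma~\ref{lem:good}. Each coordinate of $(z,\rho)$ is independent of everything that $\PP$ sees before it is sent, so Lemma~\ref{lem:tree} applies. Altogether $\epsilon_s=O(d/Q+1/m+1/d)=O(1/\log m)$.

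\medskip
\noindent\textbf{Analysis of space and communication.}
There are $O(\lambda s)=O(\lambda b^{-1}\log m)$ rounds. By (\ref{eq:par}), Steps~1 and~2 cost $O(\log m+\log n)$ bits, and Step~3 costs
\[
O(\lambda s\cdot K^2\log q)=O(4^b\lambda^2\log m)
\]
bits. The verifier stores $O(s+k)$ field elements, that is, $O(\lambda\log m+\log n)$ bits. This space also suffices for the preprocessing. The prime and the irreducible polynomial are found by rejection sampling, with standard tests that store $O(1)$ numbers or polynomials, and $M$ is computed by running through all $w$.

\medskip
\noindent\textbf{Running time of the verifier.}
For each symbol, $\delta_{a_t}(z)$ takes $O(Ks)$ field operations. Applying $\beta$ and multiplying by $X$ modulo $\varphi$ take $O(k)$ operations.

\medskip
\noindent\textbf{Perfect completeness.}
Suppose that $n\le m^{O(1)}$. We now let $\PP$ choose the seed $(\varphi,\beta)$. Two things must be added: a check that this seed is good, and a way to verify (\ref{eq:sketch}) for a seed that was unknown during the stream.

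Choose $s'=O(s)$ with $K^{s'}\ge n$, and identify $t\in H^{s'}$ with the integer $\sum_{j=0}^{s'-1}t_jK^j$. Let $T(t,x)=1$ if $t<n$ and $a_t=x$, and $T(t,x)=0$ otherwise. Before the stream, $\VV$ privately picks $q$, a random seed $(\varphi',\beta')$ of degree $k$, the challenges $z^0$ and $(z,\rho)$ of the first and last phase, and a uniformly random $\zeta\in\FF_q^{s'}$. Put $W(x)=1+\beta'(P_x)$. During the stream $\VV$ computes
\[
\widetilde W(z^0)=1+\sum_{t<n}\delta_{a_t}(z^0)\,\beta'(X^t),\qquad
\widetilde T(\zeta,z)=\sum_{t<n}\delta_t(\zeta)\,\delta_{a_t}(z).
\]
Then $\PP$ announces $F^*$, $\VV$ reveals $q$, $\PP$ sends a seed $(\varphi,\beta)$ of degree $k$, and $\VV$ reveals $(\varphi',\beta')$. They apply Lemma~\ref{lem:tree} to the claim $\sum_xW(x)Z(x)=K^s-F^*$. We have
\[
\sum_xW(x)Z(x)=\sum_xZ(x)+\beta'(R),\qquad\text{where } R=\sum_{t<n}Z(a_t)X^t.
\]
If the prover's seed is good, then $R=0$, and the claim is true exactly when $F^*\equiv F_0\pmod q$. If it is not good, then $R$ is a nonzero polynomial that was fixed before $(\varphi',\beta')$ was revealed. By Lemma~\ref{lem:seed} the claim is then true with probability at most $2n/q^k+1/q=O(1/Q)$.

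It remains to check $\widetilde A(z,\rho)=c'$. Put $g(t)=\beta(MX^t)$ for $t\in H^{s'}$. By (\ref{eq:sketch}) the claim is equivalent to
\[
\sum_{t\in H^{s'}}\widetilde g(t)\,\widetilde T(t,z)=1-c'.
\]
The parties apply Fact~\ref{fact:sc} with $D=2K$ and challenges $\zeta$. The verifier settles the resulting claim using the stored value $\widetilde T(\zeta,z)$ and the formula
\[
\widetilde g(\zeta)=\beta\Big(M\prod_{j=0}^{s'-1}\sum_{u\in H}\delta_u(\zeta_j)X^{uK^j}\Big),
\]
which it evaluates modulo $\varphi$ with $O(k)$ field elements of space. A good seed exists for every $q$ by Lemma~\ref{lem:good}, so the honest prover always succeeds. The soundness error is still $O(1/\log m)$, and all costs grow by at most a constant factor.

We have proved the following.

\begin{theorem}\label{thm:upper}
Let $1\le b\le\log m$ be an integer and $\lambda=1+(\log\log m)/b$. There is a SIP that computes $F_0$ exactly with
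\[
r=O\Big(\frac{\lambda\log m}{b}\Big),\qquad h=O(4^b\lambda^2\log m+\log n),\qquad v=O(\lambda\log m+\log n).
\]
Its completeness error is at most $1/m$ and its soundness error is $O(1/\log m)$. The verifier spends $O(2^b\log m+\log n)$ operations per symbol in a field of size $(2^b\log m)^{O(1)}$. If $n\le m^{O(1)}$, the same bounds are achieved with perfect completeness.
\end{theorem}

\begin{corollary}\label{cor:points}
There are SIPs for $F_0$ with each of the following parameters, where $\epsilon\in(0,1)$ is any constant.
\begin{enumerate}
\item[(i)] $r=O(\log m/\log\log m)$, $h=O(\log^{1+\epsilon}m+\log n)$, $v=O(\log m+\log n)$.
\item[(ii)] $r\le\log m$, $h=2^{O(\sqrt{\log\log m})}\log m+O(\log n)$, $v=O(\log m\sqrt{\log\log m}+\log n)$.
\item[(iii)] $r=O(\log m\log\log m)$, $h=O(\log m(\log\log m)^2+\log n)$,\\ $v=O(\log m\log\log m+\log n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
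For (i) take $b=\lceil\frac\epsilon2\log\log m\rceil$. For (ii) take $b=\lceil C\sqrt{\log\log m}\rceil$ with $C$ a large constant. For (iii) take $b=1$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Assume $n\ge m$ and put $N=\lfloor m/3\rfloor$. For $x,y\in\{0,1\}^N$ consider the following stream. For $i=1,\dots,N$ it contains $i$ if $x_i=1$, and $N+i$ otherwise. Then, for $i=1,\dots,N$, it contains $i$ if $y_i=1$, and $2N+i$ otherwise. Its last symbol is repeated until the length is $n$. This stream has $F_0=2N-\sum_ix_iy_i$. So $F_0$ is odd exactly when $\IP(x,y)=\sum_ix_iy_i\bmod2$ equals $1$.

Fix a SIP for $F_0$. Let $\alpha_S(x)$ be the probability that $\VV$ is in state $S$ after the first $N$ symbols. A transcript is a sequence $\tau=(u_1,w_1,\dots,u_r,w_r)$, where the $u_i$ come from $\VV$ and the $w_i$ from $\PP$. Let $\pi_{S,\tau}(y)$ be the probability that $\VV$, continuing from $S$ and receiving the $w_i$, sends the $u_i$ and outputs an odd number. Define
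\begin{equation}\label{eq:val}
\val(\tau)=\sum_S\alpha_S(x)\,\pi_{S,\tau}(y),\qquad \val(\tau')=\sum_u\max_w\val(\tau',u,w)
\end{equation}
for full transcripts $\tau$ and for prefixes $\tau'$ of fewer than $r$ rounds. Then $\val(\emptyset)$ is the largest probability of an odd output that a prover can achieve. It is at least $2/3$ if $\IP(x,y)=1$, and at most $1/3$ otherwise.

The first lemma uses standard arguments; its second part follows Goldreich and H{\aa}stad \cite{GH}.

\begin{lemma}\label{lem:basic}
We have $v\ge\log m-O(1)$ and $h\ge\frac13\log(m/v)-O(1)$.
\end{lemma}
\begin{proof}
For $x\ne x'$ choose $y$ with $\IP(x,y)\ne\IP(x',y)$. The honest prover for $(x,y)$ makes $\VV$ output the value of $F_0$ for $(x,y)$ with probability at least $2/3$ on that stream, and at most $1/3$ on the stream for $(x',y)$. Hence $\|\alpha(x)-\alpha(x')\|_1\ge2/3$. The open $\ell_1$-balls of radius $1/3$ around the $2^N$ vectors $\alpha(x)\in{\bf R}^{2^v}$ are disjoint and lie in a ball of radius $4/3$. Comparing volumes gives $2^N\le4^{2^v}$.

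For the second bound, Alice, who holds $x$, sends $O(4^h(h+1))$ independent samples from $\alpha(x)$ to Bob, who holds $y$. By Hoeffding's inequality, with probability $2/3$ Bob can estimate all $2^h$ numbers $\val(\tau)$ within $2^{-h}/10$. He then knows $\val(\emptyset)$ within $1/10$, and hence $\IP(x,y)$. Since $\IP$ has randomized communication complexity $\Omega(N)$ \cite{CG}, we get $8^hv=\Omega(m)$.
\end{proof}

The remaining bounds rest on the following theorem from a recent preprint. Nothing above depends on it.

\begin{fact}[{\cite[Theorem 1.2]{Wun}}]\label{fact:wun}
There is a constant $c>0$ such that the following holds for all large $N$. Let $B$ be a $2^N\times2^N$ integer matrix without zero entries, such that $(-1)^{\IP(x,y)}B_{xy}<0$ for at most one third of the pairs $(x,y)$. Then
\[
\log(2+\operatorname{rank}B)\cdot\log\big(2+\max_{x,y}|B_{xy}|\big)\ge c\sqrt N.
\]
\end{fact}

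A \emph{rectangle} is a product of a set of $x$'s and a set of $y$'s. The \emph{weight} of an integer matrix is the least sum of absolute values of the coefficients in a representation as an integer combination of rectangle indicators. Weight is subadditive, it is submultiplicative under entrywise products, and it bounds both the rank and the entries.

We use Fact~\ref{fact:wun} in the following form. Suppose a random integer matrix $P$ has weight at most $2^C$, and for each $(x,y)$ the equivalence ``$P_{xy}>0$ if and only if $\IP(x,y)=1$'' holds with probability at least $2/3$. Then
\begin{equation}\label{eq:C}
C=\Omega(m^{1/4}).
\end{equation}
To see this, fix a $P$ that is right on two thirds of the pairs and take $B_{xy}=1-2P_{xy}$.

The next lemma is a quantitative form of the simulation in \cite{CCMTV}, which goes back to \cite{GS,BM}; see also \cite{GVW}. We give a direct proof that handles private coins and a growing number of rounds together. It estimates sums by exponential random variables, as in \cite{Cohen}.

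\begin{lemma}\label{lem:rounds}
We have $h+v\ge m^{\Omega(1/r)}$.
\end{lemma}
\begin{proof}
Put $c=h+v$, which is large by Lemma~\ref{lem:basic}. After deleting empty rounds we may assume $r\le c$. Round every $\alpha_S(x)$ down to a multiple of $2^{-v-5}$. For a fixed $S$ and a fixed prover strategy, the numbers $\pi_{S,\tau}(y)$ over the transcripts consistent with the strategy sum to at most $1$. So the rounding lowers $\val(\emptyset)$ by at most $1/32$. From now on $\val$ refers to the rounded values.

For nonnegative numbers $f=(f_i)$, an odd $t$, and independent exponential variables $E_{ij}$ of mean $1$, let
\[
\est(f)=\ln2\cdot\operatorname*{median}_{1\le j\le t}\ \max_i\frac{f_i}{E_{ij}}.
\]
Each maximum is distributed as $(\sum_if_i)/E$, where $E$ is exponential of mean $1$ and so has median $\ln2$. By Hoeffding's inequality, for $0<\eta<1$ the estimate is within a factor $\exp(\pm\eta)$ of $\sum_if_i$ except with probability $2\exp(-\Omega(\eta^2t))$.

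Take $\eta=1/(10(r+1))$ and $t=O(c^3)$. Then for each $(x,y)$, with probability at least $2/3$, the estimate is accurate for all of the at most $(r+1)2^h$ sums in (\ref{eq:val}). Define $\val'$ by the recursion (\ref{eq:val}) with every sum replaced by its estimate. Since $\est$ is monotone and homogeneous, induction over the $r+1$ levels shows that $\val'(\emptyset)$ is then within a factor $\exp(\pm0.1)$ of $\val(\emptyset)$. In that case $\val'(\emptyset)>1/2$ exactly when $\IP(x,y)=1$.

Now fix the exponential variables. As the median is monotone, $\val'(\emptyset)$ is the largest value obtainable by selecting one option in each of the $t$ maxima, and continuing recursively below each selected option. Such a selection is a $t$-ary tree of depth $r+1$, whose edges are labelled by pairs $(u,w)$ or, on the last level, by states $S$. Add to each last-level label a proposed value for the rounded $\alpha_S(x)$. There are at most $2^C$ labelled trees, where $C=O(ct^{r+1})=c^{O(r)}$.

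For a given tree, correctness of the proposed values depends only on $x$. Whether the value computed from them exceeds $1/2$ depends only on $y$. Hence $\{(x,y):\val'(\emptyset)>1/2\}$ is a union of at most $2^C$ rectangles. Applying (\ref{eq:C}) to the sum of their indicators gives $c^{O(r)}=\Omega(m^{1/4})$.
\end{proof}

Lemma~\ref{lem:rounds} is too coarse to separate $\log m$ from $\log^{1+\epsilon}m$, because its proof loses a power of the total communication in every round. For perfectly complete protocols we lose only a power of the length of the current message.

Say that a Boolean matrix $Y$ has \emph{cost} $C\ge1$ if there is a random integer matrix $P$ of weight at most $2^C$ with $\Pr[P_{xy}\ne Y_{xy}]\le1/10$ for all $(x,y)$. A rectangle has cost $1$, and complementation at most doubles the cost. The next lemma combines the probabilistic polynomial for OR of \cite{BRS,Tarui} with error reduction over the integers \cite{HS}. Reducing the error at every gate is an idea used for formulas in \cite{RS}.

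\begin{lemma}\label{lem:or}
There is a constant $\kappa$ such that the entrywise OR, and the entrywise AND, of at most $2^g$ matrices of cost $C$ has cost $\kappa(g+1)^4C$.
\end{lemma}
\begin{proof}
By complementation it suffices to treat OR. If two of the integers $p_1,p_2,p_3$ equal the same bit, then $p_1p_2+p_1p_3+p_2p_3-2p_1p_2p_3$ equals that bit, whatever the third integer is. Applying this polynomial to three independent copies of $P$ turns error $\eta$ into at most $3\eta^2$, and weight $2^C$ into at most $5\cdot2^{3C}\le2^{6C}$. After $\lceil\log(g+5)\rceil$ such steps, each input matrix has an approximation $P_i$ with error at most $2^{-g-5}$ and weight at most $2^{8(g+5)^3C}$.

For each $j=1,\dots,g+1$ choose $24$ independent random sets $I$ of inputs, each containing every input independently with probability $2^{-j}$. Put
\[
P=1-\prod_I\Big(1-\sum_{i\in I}P_i\Big).
\]
At a given entry, all $P_i$ are correct except with probability $1/32$. Suppose they are. If all are $0$, then $P=0$. If $f\ge1$ of them are $1$, take the $j$ with $1/4<f2^{-j}\le1/2$. Each of its $24$ sets contains exactly one of these $f$ inputs with probability $f2^{-j}(1-2^{-j})^{f-1}\ge1/8$, and then $P=1$. The total error is at most $1/32+(7/8)^{24}<1/10$. The logarithm of the weight of $P$ is $O((g+1)^4C)$.
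\end{proof}

\begin{lemma}\label{lem:perfect}
There is a constant $\gamma>0$ such that every perfectly complete SIP with $r\le\gamma\log m$ and $v\le m^{1/20}$ has $h\ge r\,m^{\gamma/r}$.
\end{lemma}
\begin{proof}
Call a transcript $\tau$ \emph{bad} for $(x,y)$ if, with positive probability, $\VV$ on receiving the $w_i$ sends the $u_i$ and does not output an odd number. Splitting according to the state after $N$ symbols shows that the pairs for which $\tau$ is bad form a union of at most $2^v$ rectangles. Moreover,
\[
\IP(x,y)=1\iff\forall u_1\exists w_1\cdots\forall u_r\exists w_r:\ \tau\text{ is not bad for }(x,y).
\]
Indeed, the right side says that some prover obtains an odd output with probability $1$. Such a prover exists when $F_0$ is odd, by perfect completeness. None exists when $F_0$ is even, by soundness.

Let $g_1,\dots,g_{2r}$ be the message lengths, which sum to $h$. Apply Lemma~\ref{lem:or} to the union of rectangles and then to each quantifier. By the inequality of arithmetic and geometric means, $\IP$ has cost
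\[
O(v^4)\prod_{i=1}^{2r}\kappa(g_i+1)^4\le O(v^4)\,\kappa^{2r}\Big(1+\frac h{2r}\Big)^{8r}.
\]
By (\ref{eq:C}) and $v\le m^{1/20}$, it follows that $\big(\kappa^{1/4}(1+h/(2r))\big)^{2r}\ge m^{1/100}$ for large $m$. Choose $\gamma\le1/400$ so small that $2^{1/(400\gamma)}\ge2\kappa^{1/4}$. For $r\le\gamma\log m$ we get $1+h/(2r)\ge2m^{1/(400r)}$, and so $h\ge r\,m^{\gamma/r}$.
\end{proof}

Together with Theorem~\ref{thm:upper}, these lemmas give the following picture.

\begin{theorem}\label{thm:lower}
Let $m\le n\le m^{O(1)}$.
\begin{enumerate}
\item[(a)] Every SIP for $F_0$ has $v=\Omega(\log m)$. If $v\le m^{0.99}$, it also has $h=\Omega(\log m)$.
\item[(b)] For $1\le r\le\log m/\log\log m$, the least complexity of an $r$-round SIP for $F_0$ is $m^{\Theta(1/r)}$. Polylogarithmic complexity requires $\Omega(\log m/\log\log m)$ rounds, and this many suffice.
\item[(c)] For every constant $C>0$, a perfectly complete SIP for $F_0$ with $C\log m/\log\log m$ rounds and $v\le m^{1/20}$ has $h\ge(\log m)^{1+\gamma/C-o(1)}$. A perfectly complete SIP of complexity $O(\log m)$ must have $\Omega(\log m)$ rounds.
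\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Lemma~\ref{lem:basic}, and part (c) follows from Lemma~\ref{lem:perfect}. The lower bounds in (b) follow from Lemma~\ref{lem:rounds}.

For the upper bound in (b), let $C'$ be a large constant. If $r<2C'$, the verifier stores the set of symbols in $O(m)$ bits. Otherwise use Theorem~\ref{thm:upper} with $b=\lceil C'\log m/r\rceil$. Then $\lambda\le2$, there are at most $r$ rounds, and the complexity is $O(4^b\log m)$. This is $m^{O(1/r)}$ because $\log m\le m^{1/r}$.
\end{proof}

\section{Conclusions and Open Problems}

Let $m\le n\le m^{O(1)}$. We have shown that $F_0$ can be verified exactly with optimal space, with the fewest rounds that permit polylogarithmic complexity (both up to constant factors), and with $\log^{1+\epsilon}m$ bits of communication. With this number of rounds and perfect completeness, the $\epsilon$ cannot be removed.

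We have not determined the communication exactly when more rounds are allowed. The lower bound is $\Omega(\log m)$. Our upper bound exceeds it by a factor $2^{O(\sqrt{\log\log m})}$ for $\log m$ rounds, and by a factor $O((\log\log m)^2)$ when the rounds are unrestricted. A protocol of complexity $o(\log m\log\log m)$ would also improve the bound of \cite{AW} for two-party inner product.

We also do not know whether Theorem~\ref{thm:lower}(c) holds for protocols with two-sided error. Finally, our protocols use the fact that symbols are never deleted. It would be interesting to obtain nearly logarithmic communication for streams with deletions, or for $F_\infty$.

\end{document}
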